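\documentclass[1p,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bev}{\mathbf{e}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hsc}{H_{\mathrm{sc}}}
\newcommand{\tS}{\tilde S}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\card}{\operatorname{card}}
\newdefinition{remark}{Remark}

\begin{document}
\begin{frontmatter}
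\title{A short derivation of the spectra of the $D_N$ spin\\ Sutherland model and of its spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the two main results of Basu-Mallick, Finkel and Gonz\'alez-L\'opez on the $\mathrm{su}(m)$ spin Sutherland model of $D_N$ type: its spectrum, with all degeneracies, and the partition function of the associated Haldane--Shastry chain. Both are read off from a single first-order differential operator. This operator is triangular in a Fourier basis, which gives the spectrum of the dynamical model. It is also triangular in a Taylor basis at the classical equilibrium, where its diagonal entries are sums of chain energies and oscillator energies. Equating the two lists of diagonal entries gives the partition function. The proof uses neither Dunkl operators nor a large coupling limit.
\end{abstract}
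\end{frontmatter}

\section{Introduction}\label{sec.intro}

The Sutherland model~\cite{Su72} and the Haldane--Shastry chain~\cite{Ha88,Sh88} are basic examples of solvable quantum systems with inverse-square interactions. Both have versions for every root system~\cite{OP83,IS01}. They are linked by Polychronakos's freezing trick~\cite{Po93,Po94}: at large coupling the particles of the spin Sutherland model settle at their classical equilibrium, and the partition function of the chain is obtained as a limiting quotient of the spin and scalar partition functions. This method was applied to the original chain in Ref.~\cite{FG05}, and to the $BC_N$ chain in Ref.~\cite{EFGR05}.

The $D_N$ case was solved by Basu-Mallick, Finkel and Gonz\'alez-L\'opez~\cite{BFG11}, who found the spectrum of the dynamical model and the partition function of the chain. Their proof describes the Weyl orbit of the configuration space and constructs a Fourier basis on it. It then writes an auxiliary operator as a sum of squares of Dunkl operators, analyzes the action of these operators on the basis, and projects onto four sectors. The passage to the chain rests on the concentration of the eigenfunctions at large coupling, which is argued heuristically. Later work on the $B_N$ and $BC_N$ chains~\cite{BFG13,FG22} keeps the scheme of triangularization followed by freezing, and we know of no shorter treatment of the $D_N$ case.

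In this paper we obtain both results from one first-order operator $L$, the coefficient of the term linear in the coupling constant in the gauged Hamiltonian. A geometric sum shows that $L$ is triangular on trigonometric polynomials, and this solves the dynamical model. The vector field in $L$ vanishes at the equilibrium, where the matrix part of $L$ is the chain's Hamiltonian. Hence $L$ is also triangular on Taylor series at that point. The two triangular forms have the same diagonal entries, and this is the freezing trick as an exact statement of linear algebra. Apart from elementary analysis, the only result we quote is that an affine Weyl group acts simply transitively on its alcoves.

Several ingredients are well known. Triangularization on orbit sums goes back to Sutherland~\cite{Su72} and to Heckman and Opdam~\cite{HO87}; see Ref.~\cite{BGHP93} for spin models and Ref.~\cite{vP23} for vector-valued polynomials. We claim no novelty for this technique. Two works are closest to our treatment of the chain. Lamers and Serban~\cite{LS22} construct eigenvectors of the type $A$ chain by applying the linearized Hamiltonian to polynomials and evaluating at the equilibrium. Loris and Sasaki~\cite{LS04} study the scalar version of $L$, and relate its eigenvalues to the frequencies of small oscillations by differentiating its eigenfunctions at the equilibrium. The action of a vector field on Taylor series at one of its zeros is also classical in the theory of normal forms~\cite{Ar88}. The step that we have not found in the literature is the comparison of the Fourier and Taylor forms, to all orders and with multiplicities, which yields the whole spectrum of the chain.

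Section~\ref{sec.models} defines the models and the operator $L$. The dynamical models are solved in Section~\ref{sec.spectrum}, and the chain in Section~\ref{sec.pf}. Section~\ref{sec.remarks} contains some final comments.

\section{The models}\label{sec.models}

Fix $N\ge3$, $m\ge1$ and $a>1/2$. On the spin space $\Sigma=(\CC^m)^{\otimes N}$, let $S_{ij}$ exchange the spins $i$ and $j$, let $S_i$ reverse the spin $i$, and put $\tS_{ij}=S_iS_jS_{ij}$. Spin reversal on $\CC^m$ reverses the order of the standard basis, so its eigenspaces $\CC^m_\pm$ have dimensions $m_+=\lceil m/2\rceil$ and $m_-=\lfloor m/2\rfloor$. With $x_{ij}^\pm=x_i\pm x_j$, the spin and scalar Sutherland Hamiltonians of $D_N$ type are
\begin{align*}
H&=-\Delta+a\sum_{i\ne j}\big[\sin^{-2}x_{ij}^-\,(a+S_{ij})+\sin^{-2}x_{ij}^+\,(a+\tS_{ij})\big],\\
\Hsc&=-\Delta+a(a-1)U,\qquad U=\sum_{i\ne j}\big(\sin^{-2}x_{ij}^-+\sin^{-2}x_{ij}^+\big).
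\end{align*}
Their configuration space is the bounded convex set
\[
A=\{x\in\RR^N:0<x_i\pm x_j<\pi\ \text{ for all } i<j\}.
\]
(We number the particles in the order opposite to that of Ref.~\cite{BFG11}.) The Hamiltonian of the chain is
\[
\cH=\frac12\sum_{i<j}\big[\sin^{-2}\vt_{ij}^-\,(1+S_{ij})+\sin^{-2}\vt_{ij}^+\,(1+\tS_{ij})\big],
\]
where $\vt$ is the point at which $U$ attains its minimum in $A$. Its existence and uniqueness are checked below.

We treat $H$ and $\Hsc$ together. Sums and products over $\al$ run over the positive roots $\bev_i\pm\bev_j$, $i<j$. We write $t_\al=\al\cdot x$ and
\[
\ga=\frac12\sum_\al\al=(N-1,\dots,1,0).
\]
The reflections $s_\al x=x-t_\al\al$ generate the Weyl group $W$ of permutations and even sign changes. Given a unitary representation $\tau$ of $W$ on a finite-dimensional space $V$, set
\[
h(x)=\frac12\sum_\al\frac{1-\tau(s_\al)}{\sin^2t_\al}\,,\qquad H_\tau=\Hsc+4ah,\qquad \cH_\tau=h(\vt).
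\]
The trivial representation gives $H_\tau=\Hsc$ and $\cH_\tau=0$. The natural action of $W$ on $\Sigma$, multiplied by the determinant, sends $s_{\bev_i-\bev_j}$ to $-S_{ij}$ and $s_{\bev_i+\bev_j}$ to $-\tS_{ij}$. It gives $H_\tau=H$ and $\cH_\tau=\cH$. We call these the scalar and the spin case.

On $A$, define
\[
\sigma=\prod_\al\sin t_\al,\qquad \Phi=-\tfrac12\log\sigma,\qquad \rho=\sigma^a=\e^{-2a\Phi}.
\]
The gradient of $\Phi$ is $-\frac12\sum_\al\al\cot t_\al$. Its Hessian $\frac12\sum_\al\al\al^{\mathsf T}\sin^{-2}t_\al$ is positive definite, with trace $U/2$. Since $2\sin x_{ij}^-\sin x_{ij}^+=\cos2x_j-\cos2x_i$, Vandermonde's formula shows that $\sigma$ is a constant multiple of $\det\big(\cos(2\ga_kx_j)\big)_{j,k}$. Hence $\Delta\sigma=-4|\ga|^2\sigma$, that is,
\begin{equation}\label{U}
U=4|\nabla\Phi|^2+4|\ga|^2.
\end{equation}
The strictly convex function $\Phi$ tends to $+\infty$ at $\partial A$, so it has exactly one critical point. By Eq.~\eqref{U} this point is the unique minimum $\vt$ of $U$. The same equation gives $\Delta\rho/\rho=4a^2|\nabla\Phi|^2-aU=a(a-1)U-4a^2|\ga|^2$, and therefore
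\begin{equation}\label{gauge}
\rho^{-1}H_\tau\,\rho=-\Delta+4aL+4a^2|\ga|^2,\qquad L\equiv\nabla\Phi\cdot\nabla+h.
\end{equation}
Note that $L$ does not depend on $a$.

It remains to specify the domain. Let $P$ be the lattice of vectors in $\ZZ^N$ whose components all have the same parity; equivalently, $\al\cdot\nu\in2\ZZ$ for every root $\al$. Put $\vp_\nu(x)=\e^{\iu\nu\cdot x}$. We denote by $\cF$ the space of finite sums $F=\sum_{\nu\in P}F_\nu\vp_\nu$, with $F_\nu\in V$, that are \emph{equivariant}:
\begin{equation}\label{equiv}
F(wx)=\tau(w)F(x),\qquad w\in W.
\end{equation}
Such a function is determined by its restriction to $A$. The domain of $H_\tau$ is $\rho\cF\subset L^2(A;V)$. In the spin and scalar cases this is the span of the states used in Ref.~\cite{BFG11}; see also Remark~\ref{rem.domain}.

\section{Spectrum of the dynamical models}\label{sec.spectrum}

Let $\bn$ denote an integer vector with $n_1\ge\dots\ge n_N\ge0$, and let $k_1,\dots,k_r$ be the lengths of its successive blocks of equal components. Put $c_k=\binom{m_+}k+\binom{m_-}k$. In this section we prove the first main result of Ref.~\cite{BFG11}, in the following form.

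\medskip\noindent
\emph{The operators $H$ and $\Hsc$ are essentially self-adjoint and have orthonormal bases of eigenfunctions. Their eigenvalues are}
\begin{equation}\label{E}
E_\bn^\de=\sum_{k=1}^N\big(2n_k+\de+2a(N-k)\big)^2,\qquad \de\in\{0,1\}.
\end{equation}
\emph{For $H$, the pair $(\bn,\de)$ contributes the multiplicity}
\begin{equation}\label{d}
d_\bn^\de=\prod_{i=1}^{r-1}\binom m{k_i}\times
\begin{cases}
c_{k_r},&\de=n_N=0,\\[1mm]
2\binom m{k_r},&\text{otherwise}.
\end{cases}
\end{equation}
\emph{For $\Hsc$ it contributes $1$ if $\de=n_N=0$, and $2$ otherwise.}

\subsection{Triangularization of $L$ and $H_\tau$}\label{sec.triang}

Each $W$-orbit in $P$ contains exactly one \emph{dominant} vector, i.e., one with $\nu_1\ge\dots\ge\nu_{N-1}\ge|\nu_N|$. Let $W_\nu$ be its stabilizer, $V_\nu$ the subspace of $V$ fixed by $\tau(W_\nu)$, and $d(\nu)=\dim V_\nu$. Condition~\eqref{equiv} says that $F_{w\nu}=\tau(w)F_\nu$. A basis of $\cF$ is therefore formed by the orbit sums
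\[
F_{\nu,v}=\sum_{w\in W/W_\nu}\tau(w)v\,\vp_{w\nu},
\]
where $\nu$ is dominant and $v$ runs over a basis of $V_\nu$. We shall show that $L$ preserves $\cF$ and that
\begin{equation}\label{Fourier}
LF_{\nu,v}=(\ga\cdot\nu)\,F_{\nu,v}+\big(\text{orbit sums $F_{\nu',v'}$ with $|\nu'|<|\nu|$}\big).
\end{equation}

Indeed, by Eq.~\eqref{equiv} the operator $L$ agrees on $\cF$ with $\sum_\al L_\al$, where
\[
L_\al f=\frac12\bigg(\frac{f-f\circ s_\al}{\sin^2t_\al}-\cot t_\al\;\al\cdot\nabla f\bigg)
\]
acts on each component separately. Since $L_{-\al}=L_\al$, this sum commutes with the action of $W$ on the coordinates, and so it preserves equivariance. Given any $\nu\in P$, choose the sign of $\al$ so that $\al\cdot\nu=2n\ge0$, and put $z=\e^{-2\iu t_\al}$. We have
\[
\vp_\nu\circ s_\al=z^n\vp_\nu,\qquad \sin^{-2}t_\al=-\frac{4z}{(1-z)^2}\,,\qquad -\iu\cot t_\al=\frac{1+z}{1-z}\,,
\]
whence
\begin{equation}\label{rank1}
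L_\al\vp_\nu=\bigg(n\,\frac{1+z}{1-z}-\frac{2z(1-z^n)}{(1-z)^2}\bigg)\vp_\nu
=\bigg(n+2\sum_{k=1}^{n-1}(n-k)z^k\bigg)\vp_\nu.
\end{equation}
(After multiplication by $1-z$, both brackets equal $n(1+z)-2\sum_{k=1}^nz^k$.) Here $z^k\vp_\nu=\vp_{\nu-2k\al}$, and
\[
|\nu-2k\al|^2=|\nu|^2-8k(n-k)<|\nu|^2,\qquad 0<k<n.
\]
Thus $\sum_\al L_\al$ multiplies $\vp_\nu$ by $\frac12\sum_\al|\al\cdot\nu|$, up to exponentials with shorter frequencies in $P$. This factor is constant on $W$-orbits and equals $\ga\cdot\nu$ when $\nu$ is dominant, which proves Eq.~\eqref{Fourier}.

Order the orbit sums by increasing $|\nu|$. Since $-\Delta F_{\nu,v}=|\nu|^2F_{\nu,v}$, Eqs.~\eqref{gauge} and~\eqref{Fourier} show that $H_\tau$ is triangular in the basis $\rho F_{\nu,v}$ of its domain, with diagonal entries
\begin{equation}\label{Enu}
|\nu|^2+4a\,\ga\cdot\nu+4a^2|\ga|^2=|\nu+2a\ga|^2.
\end{equation}

\subsection{Completeness}\label{sec.compl}

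The following approximation property will be used here and again for the chain.

\medskip\noindent
$(*)$\quad\emph{Every $g\in C_c^\infty(A;V)$ is a limit of elements of $\cF$, uniformly on $A$ together with each of its derivatives.}
\medskip

To see this, let $\Gamma$ be the lattice spanned by the vectors $\pi\al$. The characters of $\RR^N/\Gamma$ are exactly the $\vp_\nu$ with $\nu\in P$. The affine Weyl group $\Gamma\rtimes W$ permutes simply transitively the components of the complement of the hyperplanes $t_\al\in\pi\ZZ$~\cite[Sections~4.2--4.5]{Hu90}, and $A$ is one of these components. The sets $wA+\xi$, with $w\in W$ and $\xi\in\Gamma$, are therefore pairwise disjoint. Extend $g$ by $g(wx+\xi)=\tau(w)g(x)$ for $x\in A$, and by zero on the hyperplanes. The extension is smooth, $\Gamma$-periodic and equivariant. Its Fourier sums over $|\nu|\le R$ belong to $\cF$ and converge to it with all derivatives, which proves~$(*)$.

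Applying $(*)$ to $g=f/\rho$ with $f\in C_c^\infty(A;V)$, we see that $\rho\cF$ is dense in $L^2(A;V)$. Moreover, $H_\tau$ is symmetric on this domain. Indeed, $\rho^2$ is of class $C^1$ on $\overline A$ and vanishes on $\partial A$, and
\[
\rho^2(-\Delta+4a\nabla\Phi\cdot\nabla)F=-\nabla\cdot(\rho^2\nabla F).
\]
For $F,G\in\cF$, integration by parts thus gives
\begin{equation}\label{form}
\langle\rho G,H_\tau\rho F\rangle=\int_A\rho^2\Big[\sum_i\langle\partial_iG,\partial_iF\rangle+\big\langle G,(4ah+4a^2|\ga|^2)F\big\rangle\Big]\,\mathrm dx,
\end{equation}
and the matrix $h$ is Hermitian. The integrand is bounded, because $hF=LF-\nabla\Phi\cdot\nabla F$ with $LF\in\cF$.

The functions $\rho F_{\nu,v}$ with $|\nu|\le R$ span a finite-dimensional invariant subspace, and these subspaces increase to $\rho\cF$. Diagonalizing the symmetric operator $H_\tau$ in them successively, we obtain an orthonormal basis of $L^2(A;V)$ consisting of eigenfunctions. Hence $H_\tau$ is essentially self-adjoint, and its eigenvalues are the numbers~\eqref{Enu}, each dominant $\nu$ being counted $d(\nu)$ times.

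\subsection{Degeneracies}\label{sec.deg}

The dominant vectors are
\[
\nu=\big(2n_1+\de,\dots,2n_{N-1}+\de,\pm(2n_N+\de)\big).
\]
A pair $(\bn,\de)$ corresponds to one of them if $\de=n_N=0$, and to two otherwise. As $\ga_N=0$, Eq.~\eqref{Enu} becomes Eq.~\eqref{E} for either sign. In the scalar case $d(\nu)=1$, and we are done.

Consider the spin case. If $\nu_N>0$, then $W_\nu$ consists of the permutations within the blocks. Hence $V_\nu=\bigotimes_{i=1}^r\bigwedge^{k_i}\CC^m$, of dimension $\prod_{i=1}^r\binom m{k_i}$. Changing the sign of $\nu_N$ replaces this space by its image under $S_N$, which has the same dimension. If $\nu_N=0$, then $W_\nu$ is generated by these permutations and the even sign changes in the last block. The tensors in $(\CC^m)^{\otimes k_r}$ fixed by all products $S_iS_j$ form the space $(\CC^m_+)^{\otimes k_r}\oplus(\CC^m_-)^{\otimes k_r}$. The last factor of $V_\nu$ is therefore replaced by
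\begin{equation}\label{last}
\textstyle\bigwedge^{k_r}\CC^m_+\oplus\bigwedge^{k_r}\CC^m_-,
\end{equation}
whose dimension is $c_{k_r}$. This proves Eq.~\eqref{d}.

\begin{remark}
The four sectors $(\de,\epsilon)$ of Ref.~\cite{BFG11} can be read off at once. The parity $\de$ is preserved by Eq.~\eqref{rank1}. The chirality $\epsilon$ is the eigenvalue of the involution $F(x)\mapsto S_NF(x_1,\dots,x_{N-1},-x_N)$ of $\cF$, which commutes with $L$ and $\Delta$. For $\nu_N\ne0$ it exchanges the two signs of $\nu_N$, so each chirality receives half of $d_\bn^\de$. For $\nu_N=0$ it acts as $+1$ and $-1$ on the two summands in Eq.~\eqref{last}. The scalar case is analogous, with $S_N=1$.
\end{remark}

\begin{remark}\label{rem.domain}
The closure of $H_\tau$ is the Friedrichs extension of its action on $C_c^\infty(A;V)$, where it is bounded below by Eq.~\eqref{form}. Indeed, if $\eta$ is the distance to $\partial A$, then $\rho F=O(\eta^a)$, $\nabla(\rho F)=O(\eta^{a-1})$, and the potential is $O(\eta^{-2})$. As $a>1/2$, cutting off $\rho F$ near $\partial A$ shows that it lies in the form domain. Since $H_\tau\rho F$ is square integrable, $\rho F$ lies in the domain of the Friedrichs extension, and essential self-adjointness gives the claim.
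\end{remark}

\begin{remark}
In Ref.~\cite{BFG11} the triangular systems are described as Schauder bases of the Hilbert space. We assert only that their span is dense, which is all that the spectrum requires. In fact the scalar system is not a Schauder basis. If $g\in L^2(A)$ is orthogonal to all $\rho F_{\nu,1}$ with $\nu\ne0$, then $\rho g$ is constant, and so $g=0$ because $1/\rho\notin L^2(A)$. Thus $\rho$ lies in the closed span of the other elements.
\end{remark}

\section{Partition function of the spin chain}\label{sec.pf}

Let $q=\e^{-1/(k_{\mathrm B}T)}\in(0,1)$, and put
\[
u=q^{N(N-1)/2},\qquad q_j=q^{j(2N-1-j)},\qquad B_l=2\binom ml u+c_l(1-u).
\]
Let $\cP_n$ be the set of ordered partitions $\bk=(k_1,\dots,k_r)$ of $n$ into positive parts. For $\bk\in\cP_n$, let $I(\bk)$ be the set of partial sums $k_1+\dots+k_i$ with $1\le i<r$, and define
\[
\Pi(\bk)=\prod_{j\in I(\bk)}q_j\prod_{\substack{1\le j<n\\ j\notin I(\bk)}}(1-q_j).
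\]
We now prove the second main result of Ref.~\cite{BFG11}.

\medskip\noindent
\emph{The partition function $\cZ=\tr q^{\cH}$ of the chain is}
\begin{equation}\label{Z}
\cZ=\frac1{1+u}\sum_{\bk\in\cP_N}B_{k_r}\,\Pi(\bk)\prod_{i=1}^{r-1}\binom m{k_i}.
\end{equation}

The idea is to triangularize $L$ a second time. Let $b_1,\dots,b_N>0$ be the eigenvalues of the Hessian of $\Phi$ at $\vt$, and let $y_1,\dots,y_N$ be orthonormal coordinates centered at $\vt$ that diagonalize it. Let $\{v_j\}$ be a basis of $V$ with $\cH_\tau v_j=\cE_jv_j$. Since $\nabla\Phi(\vt)=0$ and $h(\vt)=\cH_\tau$, near $\vt$ we have
\[
L=\sum_i\big(b_iy_i+O(|y|^2)\big)\partial_{y_i}+\cH_\tau+O(|y|),
\]
with analytic coefficients. For every multiindex $\bp\in\ZZ_{\ge0}^N$ it follows that
\begin{equation}\label{Taylor}
L(y^\bp v_j)=(b\cdot\bp+\cE_j)\,y^\bp v_j+(\text{terms of higher degree}).
\end{equation}
We claim that the triangular forms~\eqref{Fourier} and~\eqref{Taylor} have the same diagonal entries, with multiplicities. In other words, for every real $\la$,
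\begin{equation}\label{count}
\sum_{\substack{\nu\ \text{dominant}\\ \ga\cdot\nu=\la}}d(\nu)=\card\{(\bp,j):b\cdot\bp+\cE_j=\la\}.
\end{equation}

Indeed, let $\cJ_M$ be the finite-dimensional space of $V$-valued Taylor series at $\vt$ modulo terms of degree greater than $M$. By Eq.~\eqref{Taylor}, $L$ acts on $\cJ_M$, and the Taylor map $T_M:\cF\to\cJ_M$ commutes with $L$. This map is onto. In fact, every element of $\cJ_M$ is the truncated Taylor series of some $g\in C_c^\infty(A;V)$, so by $(*)$ the image of $T_M$ is dense, and a dense subspace of $\cJ_M$ is all of $\cJ_M$.

By Eq.~\eqref{Fourier}, $\cF$ is an increasing union of finite-dimensional $L$-invariant subspaces. It is thus the direct sum of the generalized eigenspaces $\cF^\la$ of $L$, and $\dim\cF^\la$ is the left-hand side of Eq.~\eqref{count}. This dimension is finite, since $\ga\cdot\nu\ge\nu_1$ for dominant $\nu$. The map $T_M$ sends each $\cF^\la$ into the generalized eigenspace $\cJ_M^\la$ of $L$ in $\cJ_M$. Being surjective, it sends $\cF^\la$ \emph{onto} $\cJ_M^\la$. On the other hand, the kernels of $T_M$ in $\cF^\la$ decrease with $M$, and their intersection is zero because the elements of $\cF$ are analytic. As $\cF^\la$ is finite-dimensional, these kernels vanish for large $M$. Hence, for all large $M$,
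\[
\dim\cF^\la=\dim\cJ_M^\la=\card\{(\bp,j):|\bp|\le M,\ b\cdot\bp+\cE_j=\la\},
\]
which proves Eq.~\eqref{count}.

Multiplying Eq.~\eqref{count} by $q^\la$ and summing over $\la$, we get
\begin{equation}\label{factor}
G_\tau\equiv\sum_{\nu\ \text{dominant}}d(\nu)\,q^{\ga\cdot\nu}=\tr q^{\cH_\tau}\prod_{i=1}^N\big(1-q^{b_i}\big)^{-1}.
\end{equation}
The numbers $b_i$ do not depend on $\tau$, and in the scalar case the trace equals $1$. Writing $G$ and $G_{\mathrm{sc}}$ for the series in the spin and scalar cases, we conclude that
\begin{equation}\label{quot}
\cZ=G/G_{\mathrm{sc}}.
\end{equation}

Only geometric series remain to be summed. In the notation of Section~\ref{sec.deg},
\[
q^{\ga\cdot\nu}=u^{2n_N+\de}\prod_{j=1}^{N-1}q_j^{\,n_j-n_{j+1}}.
\]
The $N$ exponents on the right range independently over the nonnegative integers, and $n_j-n_{j+1}$ is positive exactly when $j\in I(\bk)$. The multiplicities found in Section~\ref{sec.spectrum} therefore give
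\begin{align*}
G&=\sum_{\bk\in\cP_N}\bigg[c_{k_r}+2\binom m{k_r}\frac u{1-u}\bigg]\prod_{i=1}^{r-1}\binom m{k_i}\prod_{j\in I(\bk)}\frac{q_j}{1-q_j}\,,\\
G_{\mathrm{sc}}&=\bigg[1+\frac{2u}{1-u}\bigg]\prod_{j=1}^{N-1}\frac1{1-q_j}=\frac{1+u}{1-u}\prod_{j=1}^{N-1}\frac1{1-q_j}\,.
\end{align*}
Their quotient is Eq.~\eqref{Z}, as claimed.

The polynomial form of $\cZ$ given in Ref.~\cite{BFG11} follows by grouping the terms according to $l=k_r$. Put $\cQ_0=1$ and $\cQ_n=\sum_{\bk\in\cP_n}\Pi(\bk)\prod_{i=1}^r\binom m{k_i}$. The terms of Eq.~\eqref{Z} with $k_r=l$ add up to
\[
\frac{B_l}{1+u}\,q_{N-l}\,\cQ_{N-l}\prod_{j=N-l+1}^{N-1}(1-q_j).
\]
Now $B_1=m(1+u)$, $q_{N-1}=u^2$, and $B_l=0$ for $l>m$. The denominator thus cancels for every $l$, and
\begin{equation}\label{Zpoly}
\cZ=mu^2\cQ_{N-1}+(1-u)\sum_{l=2}^{\min(m,N)}B_l\,q_{N-l}\,\cQ_{N-l}\prod_{j=N-l+1}^{N-2}(1-q_j).
\end{equation}
In particular, all the energies of the chain are nonnegative integers. For example, $N=3$ and $m=2$ give $\cZ=2q^6+4q^7+2q^{10}$.

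\begin{remark}
The usual freezing formula is a corollary. Subtract $4a^2|\ga|^2$ from the energies~\eqref{Enu}. The partition function of $H_\tau$ at temperature $4aT$ is then $\sum_\nu d(\nu)\,q^{\ga\cdot\nu+|\nu|^2/(4a)}$, which increases to $G_\tau$ as $a\to\infty$. By Eq.~\eqref{quot}, the quotient of the spin and scalar partition functions tends to $\cZ$.
\end{remark}

\section{Concluding remarks}\label{sec.remarks}

We have derived the spectra~\eqref{E}--\eqref{d} and the partition function~\eqref{Z}, \eqref{Zpoly} from two triangular forms of the same operator. The first comes from the geometric sum~\eqref{rank1}, and the second from the equilibrium condition $\nabla\Phi(\vt)=0$. The approximation property $(*)$ shows both that the eigenfunctions are complete and that the two forms can be compared. Neither the positions of the sites nor the numbers $b_i$ had to be computed. The latter can in fact be read off from Eq.~\eqref{factor} and the expression for $G_{\mathrm{sc}}$: they are $j(2N-1-j)$ for $1\le j\le N-2$, and $N(N-1)/2$ twice. This recovers the integrality of the frequencies of small oscillations studied in Refs.~\cite{CS02,LS04}.

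The nature of the spin space entered only through the dimensions $d(\nu)$ in Section~\ref{sec.deg}. Equations~\eqref{Enu} and~\eqref{factor} have been proved for every finite-dimensional unitary representation of $W$. They therefore apply as they stand to other $D_N$ models, such as the ferromagnetic one, in which the exterior powers of Section~\ref{sec.deg} are replaced by symmetric powers.

\begin{thebibliography}{99}
\bibitem{Su72} B.~Sutherland, Phys. Rev. A 5 (1972) 1372.
\bibitem{Ha88} F.D.M.~Haldane, Phys. Rev. Lett. 60 (1988) 635.
\bibitem{Sh88} B.S.~Shastry, Phys. Rev. Lett. 60 (1988) 639.
\bibitem{OP83} M.A.~Olshanetsky, A.M.~Perelomov, Phys. Rep. 94 (1983) 313.
\bibitem{IS01} V.I.~Inozemtsev, R.~Sasaki, Universal Lax pairs for spin Calogero--Moser models and spin exchange models, arXiv:hep-th/0105164.
\bibitem{Po93} A.P.~Polychronakos, Phys. Rev. Lett. 70 (1993) 2329.
\bibitem{Po94} A.P.~Polychronakos, Nucl. Phys. B 419 (1994) 553.
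\bibitem{FG05} F.~Finkel, A.~Gonz\'alez-L\'opez, Global properties of the spectrum of the Haldane--Shastry spin chain, arXiv:cond-mat/0509032.
\bibitem{EFGR05} A.~Enciso, F.~Finkel, A.~Gonz\'alez-L\'opez, M.A.~Rodr\'\i guez, Haldane--Shastry spin chains of $BC_N$ type, Nucl. Phys. B 707 (2005) 553.
\bibitem{BFG11} B.~Basu-Mallick, F.~Finkel, A.~Gonz\'alez-L\'opez, The spin Sutherland model of $D_N$ type and its associated spin chain, Nucl. Phys. B 843 (2011) 505, arXiv:0909.2968.
\bibitem{BFG13} B.~Basu-Mallick, F.~Finkel, A.~Gonz\'alez-L\'opez, The exactly solvable spin Sutherland model of $B_N$ type and its related spin chain, Nucl. Phys. B 866 (2013) 391.
\bibitem{FG22} F.~Finkel, A.~Gonz\'alez-L\'opez, The open Haldane--Shastry chain: thermodynamics and criticality, arXiv:2206.02651.
\bibitem{HO87} G.J.~Heckman, E.M.~Opdam, Root systems and hypergeometric functions I, Compositio Math. 64 (1987) 329.
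\bibitem{BGHP93} D.~Bernard, M.~Gaudin, F.D.M.~Haldane, V.~Pasquier, J. Phys. A 26 (1993) 5219.
\bibitem{vP23} M.~van Pruijssen, Vector-valued Heckman--Opdam polynomials: a Steinberg variation, arXiv:2303.05928.
\bibitem{LS22} J.~Lamers, D.~Serban, From fermionic spin-Calogero--Sutherland models to the Haldane--Shastry chain by freezing, arXiv:2212.01373.
\bibitem{LS04} I.~Loris, R.~Sasaki, Quantum vs classical mechanics: role of elementary excitations, arXiv:quant-ph/0308040.
\bibitem{Ar88} V.I.~Arnold, Geometrical Methods in the Theory of Ordinary Differential Equations, 2nd ed., Springer, 1988, Chapter~5.
\bibitem{Hu90} J.E.~Humphreys, Reflection Groups and Coxeter Groups, Cambridge University Press, 1990.
\bibitem{CS02} E.~Corrigan, R.~Sasaki, Quantum vs classical integrability in Calogero--Moser systems, arXiv:hep-th/0204039.
\end{thebibliography}
\end{document}
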